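\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cR}{\mathcal R}
\newcommand{\ub}{\bar u}

\begin{document}

\title{Necessary and sufficient conditions for preserving uniformity, doubling measure and Poincar\'e inequality under sphericalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the metric and the measure of an unbounded quasiconvex space by radial densities satisfying a Harnack inequality, and determine exactly when uniformity, the doubling property and a $p$-Poincar\'e inequality are preserved. The criteria are conditions on a weighted half-line. Those for doubling and the Poincar\'e inequality require neither uniformity nor annular connectedness. We also find all positive integrable Borel densities that preserve the uniformity of every unbounded uniform space.
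\end{abstract}

\tableofcontents

\section{Introduction}

A sphericalization makes an unbounded metric space bounded by shrinking distances far from a base point. Bonk and Kleiner~\cite{BK} did this with chains of points, and Balogh and Buckley~\cite{BB} by integrating a density along curves. If the measure is deformed too, boundary value problems can be moved from unbounded sets to bounded ones~\cite{BBL,KRST2}. For this to be useful, the new measure should be doubling and support a Poincar\'e inequality.

Let $(X,d)$ be unbounded and quasiconvex, with completion $\overline X$ and boundary $\partial X=\overline X\setminus X$. Fix $b\in\partial X$ and put $|x|=d(b,x)$. Given Borel functions $\rho,\om\colon(0,\infty)\to(0,\infty)$ with $\rho$ integrable, and a measure $\mu$ on $X$, set
\[
d_\rho(x,y)=\inf_\gamma\int_\gamma\rho(|\cdot|)\,ds,\qquad d\mu_\om=\om(|\cdot|)\,d\mu,\qquad X_\rho=(X,d_\rho),
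\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$. Korte, Rogovin, Shanmugalingam and Takala~\cite{KRST} take $\om=\rho^\sigma$, $\sigma>0$, and use the following conditions.
\begin{enumerate}
\item[(A)] $\rho(r)\le C\rho(s)$ whenever $r\le2s+1$ and $s\le 2r+1$.
\item[(B)] $\int_r^\infty\rho\,dt\le C(r+1)\rho(r)$ for all $r>0$.
\item[(C)] $\mu_\om(X\setminus B(b,r))\le C\om(r)\mu(B(b,r+1))$ for all $r>0$.
\end{enumerate}
For uniform $X$ they prove that (A) and (B) preserve uniformity, that doubling is then preserved exactly when (C) holds, and that the Poincar\'e inequality is then preserved if $\rho$ is lower semicontinuous. They show that (A) and (B) are necessary for the half-plane among bounded quasidecreasing densities. For the Bonk--Kleiner metric, Li and Shanmugalingam~\cite{LS} preserve the Poincar\'e inequality under annular quasiconvexity. Bj\"orn, Bj\"orn and Li~\cite{BBL} characterize doubling for $\om(t)=(1+t)^{-q}$, and preserve the Poincar\'e inequality in complete spaces that are annularly connected at large radii.

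We replace these sufficient conditions by equivalences. Our only assumption on $\rho$ and $\om$ is that each satisfies
\begin{enumerate}
\item[(H)] $f(s)\le C_Hf(t)$ whenever $t/2\le s\le2t$.
\end{enumerate}
Condition (A) amounts to (H) together with positive upper and lower bounds on $(0,1]$. When both $\rho$ and $\om$ satisfy (A), we also allow $b\in X$, so complete spaces are included.

The criteria are stated on $(0,\infty)$. Put
\[
h(t)=t\rho(t),\quad V(t)=\mu(B(b,t)),\quad m(t)=\om(t)V(t),\quad
d\la=h\,\frac{dt}t,\quad d\nu=m\,\frac{dt}t .
\]
Write $\la(s,t)$ for the $\la$-measure of the interval between $s$ and $t$, in either order. Let $L=\la(0,\infty)$ and $\delta(t)=\min\{\la(0,t),\la(t,\infty)\}$, and define $r_*$ by $\delta(r_*)=L/2$. With $I(t,s)=\{\tau:\la(t,\tau)<s\}$, we call $\nu$ \emph{$\la$-doubling} if $\nu(I(t,2s))\le C\nu(I(t,s))<\infty$ for all $t,s>0$. For $1\le p<\infty$, $p'=p/(p-1)$ and an interval $I$, Muckenhoupt's condition for the weight $d\nu/d\la$ reads
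\begin{equation}\tag{$M_p$}\label{M}
\nu(I)^{1/p}\,\cR(I)\le C\la(I),\qquad\text{where }\cR(I)=\|hm^{-1/p}\|_{L^{p'}(I,\,dt/t)} .
\end{equation}
It will be required on two kinds of intervals $I=(r,R)$, $0<r<R<\infty$. Let $A(r,R)=\{x:r<|x|<R\}$ and $S(t)=\{x:|x|=t\}$; annuli and spheres are always formed with the inner metric of $X$. A \emph{strand} of $I$ is a component of $A(r,R)$ that meets $S(t)$ for every $t\in I$.
\begin{itemize}
\item $I$ is a \emph{Whitney interval} if $\la(I)\le\inf_I\delta$.
\item $I$ is \emph{split} if either $R\le r_*$ and $I$ has two different strands, or $r\ge r_*$ and $I$ has two different strands lying in the same component of $A(r,\infty)$.
\end{itemize}

\begin{thm}\label{main}
Let $X$ be unbounded and quasiconvex, and let $\rho$ and $\om$ satisfy \textup{(H)}.
\begin{enumerate}
\item[\textup{(a)}] Let $X$ be uniform and $b\in\partial X$. Then $X_\rho$ is bounded and its completion is $\overline X\cup\{\infty\}$. It is uniform if and only if there is $C$ such that
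\begin{equation}\label{U}
\delta(|\xi|)\le Ch(|\xi|)\quad\text{for all }\xi\in\partial X\setminus\{b\}.
\end{equation}
\item[\textup{(b)}] Let $\mu$ be doubling. Then $\mu_\om$ is doubling in $X_\rho$ if and only if $\nu$ is $\la$-doubling.
\item[\textup{(c)}] Let $\mu$ and $\mu_\om$ be doubling, and let $(X,d,\mu)$ support a $p$-Poincar\'e inequality. Then $(X,d_\rho,\mu_\om)$ supports a $p$-Poincar\'e inequality if and only if \eqref{M} holds, with one constant, on all Whitney intervals and all split intervals. If $\rho$ and $\om$ satisfy \textup{(A)}, the split intervals in $(0,r_*)$ may be disregarded.
\end{enumerate}
\end{thm}

For an individual space, such as the half-line, (H) need not be necessary, and we give no criterion without it. It is, however, forced on any density that works for all uniform spaces.

\begin{thm}\label{univ}
For an arbitrary integrable Borel function $\rho\colon(0,\infty)\to(0,\infty)$ the following are equivalent.
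\begin{enumerate}
\item[\textup{(i)}] For every unbounded uniform space $X$ and every $b\in\partial X$, $d_\rho$ is a metric and $X_\rho$ is uniform.
\item[\textup{(ii)}] There is $C$ such that $C^{-1}t\rho(t)\le\min\{\int_0^t\rho,\int_t^\infty\rho\}\le Ct\rho(t)$ for all $t>0$.
\end{enumerate}
These conditions imply \textup{(H)}.
\end{thm}

In the setting of~\cite{KRST}, the role of uniformity is taken over by the absence of long loops:
\begin{enumerate}
\item[(L)] There is $C$ such that, for all large $t$, any two points of $S(t)$ that can be joined in $\{|z|\ge t\}$ can be joined in $A(t/C,Ct)$.
\end{enumerate}
This holds in uniform spaces (Lemma~\ref{curves}), in annularly connected spaces and in trees.

\begin{cor}\label{cor}
Let $X$ be unbounded and quasiconvex with a doubling measure $\mu$. Let $\rho$ satisfy \textup{(A)} and \textup{(B)}, and let $\om=\rho^\sigma$.
\begin{enumerate}
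\item[\textup{(a)}] $\mu_\om$ is doubling if and only if \textup{(C)} holds.
\item[\textup{(b)}] Assume \textup{(C)} and that $X$ supports a $p$-Poincar\'e inequality. If \textup{(L)} holds, then $(X,d_\rho,\mu_\om)$ supports a $p$-Poincar\'e inequality. In the energy-preserving case $\sigma=p>1$, the converse is also true.
\end{enumerate}
\end{cor}

In particular, the main theorem of~\cite{KRST} holds without lower semicontinuity, and its parts on doubling and the Poincar\'e inequality extend beyond uniform spaces. We also prove that annular connectedness is necessary in~\cite[Theorem~1.2]{BBL} when $q=2p$ and $p>1$ (Proposition~\ref{BKprop}). Example~\ref{cusp} shows that all three properties can be preserved although (B) and (C) both fail.

Several ideas have precedents. Treating balls far from the base point separately, and chaining them through annuli, is the method of Grigor'yan and Saloff-Coste~\cite{GSC}; see also~\cite{LS,BBL}. The link between Poincar\'e inequalities and $A_p$ weights on the line is due to Bj\"orn, Buckley and Keith~\cite{BBK}, with a local version in~\cite{BBS}. That a Poincar\'e inequality can force annuli to be connected goes back to Korte~\cite{K}. In Section~\ref{sec-unif} we follow~\cite{KRST} in showing that the old uniform curves remain uniform.

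Section~\ref{sec-prel} collects basic estimates. Theorems~\ref{main}(a) and~\ref{univ} are proved in Section~\ref{sec-unif}, and Theorem~\ref{main}(b) in Section~\ref{sec-doub}. Section~\ref{sec-PI} contains the proof of Theorem~\ref{main}(c), its consequences and the examples.

\section{Preliminaries}\label{sec-prel}

\subsection{Standing assumptions}

Except in Subsection~\ref{sec-sharp}, $\rho$ and $\om$ satisfy (H). Replacing $d$ by its inner metric changes $d$, $|x|$, $d_\rho$, $\mu_\om$ and $V$ by bounded factors. This affects neither the three properties nor the criteria, so \emph{we assume that $X$ is a length space}. Then all spheres $S(t)$ are nonempty, and the components of an open set are open and rectifiably connected. ``Joined'' means joined by a rectifiable curve. If $b\in X$, we put $\rho(0)=\rho(1)$ and $\om(0)=\om(1)$.

We abbreviate $h(|x|)$ to $h(x)$, and similarly for $\rho,\om,m,\delta$. Balls in $X_\rho$ are denoted by $B_\rho$; they are connected. Implicit constants depend only on the constants in the hypotheses and on auxiliary parameters such as $\eta$ and $K$. Where (A) is invoked, they may also depend on $r_*$.

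\subsection{Properties of the densities}

The \emph{ratio} of $I=(r,R)$ is $R/r\in(1,\infty]$, and $\widehat I=(r/2,2R)$. If $f$ satisfies (H), $1\le q\le\infty$ and $I$ has ratio at least $1+\eta$, then
\begin{equation}\label{dyadic}
\|f\|_{L^q(\widehat I,dt/t)}\simeq\|f\|_{L^q(I,dt/t)}\simeq\|(f(2^k))_k\|_{\ell^q},
\end{equation}
where $k$ runs over the integers for which $[2^k,2^{k+1})$ meets $\overline I$. This applies to $\la(I)$ and, when $\mu$ is doubling, to $\nu(I)$ and $\cR(I)$.

Put $c_0=1/(4C_H)$. Both $\la(t/2,t)$ and $\la(t,2t)$ are comparable to $h(t)$ and at least $2c_0h(t)$. Hence
\begin{equation}\label{hdelta}
h\lesssim\delta,\qquad h(\tau)\lesssim h(t)+\la(t,\tau),\qquad I(t,2c_0h(t))\subset(t/2,2t).
\end{equation}
Since $|\delta(t)-\delta(\tau)|\le\la(t,\tau)$, it follows that $\delta$ satisfies (H), with some constant $C_\delta$. It also follows that if $s\ge\eta h(t)$, then
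\begin{equation}\label{big}
h\lesssim s\text{ on }I(t,s),\qquad \widehat{I(t,s)}\subset I(t,Cs),
\end{equation}
and the ratio of $I(t,s)$ is bounded away from $1$.

\subsection{The sphericalized metric}

\begin{lem}\label{metric}
Let $x,y\in X$ with $x\ne b$.
\begin{enumerate}
\item[\textup{(i)}] $d_\rho(x,y)\ge\la(|x|,|y|)$. This does not require \textup{(H)}.
\item[\textup{(ii)}] $d_\rho(x,y)\ge C_H^{-1}\rho(x)\min\{d(x,y),|x|/2\}$. If $d(x,y)<|x|/2$, then $d_\rho(x,y)\le C_H\rho(x)d(x,y)$.
\item[\textup{(iii)}] If $0<r<|x|$ and $\eps>0$, there is a curve $\gamma$ from $x$ to $S(r)$ in $\{r\le|z|\le|x|+\eps\}$ with $\int_\gamma\rho\,ds\le2C_H\la(r,|x|)$.
\end{enumerate}
\end{lem}

We call the curves in (iii) \emph{inward curves}, and take $\eps$ as small as needed.

\begin{proof}
For a unit speed curve $\gamma$ from $x$ to $y$, the function $|\gamma|$ is $1$-Lipschitz and takes all values between $|x|$ and $|y|$. The area formula gives (i). Part (ii) holds because $\rho(z)$ is within a factor $C_H$ of $\rho(x)$ on $B(x,|x|/2)$.

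For (iii) let $\eps\le r/2$. Take a unit speed curve $\gamma$ from $x$ to a point $x'$ with $|x'|<r$ and $\ell(\gamma)+|x'|\le|x|+\eps$. Then $|x|-\tau\le|\gamma(\tau)|\le|x|-\tau+\eps$. Stop $\gamma$ when it first meets $S(r)$, which happens by time $|x|-r+\eps$. Until then $\rho(\gamma(\tau))\le C_H\rho(|x|-\tau)$, so the integral is at most $C_H\la(r-\eps,|x|)$. This suffices for small $\eps$.
\end{proof}

Put $Q(x)=B(x,|x|/2)$. By (ii), $Q(x)\subset B_\rho(x,C_Hh(x))$, and for $s\le2c_0h(x)$,
\begin{equation}\label{small}
B\Bigl(x,\frac{s}{C_H\rho(x)}\Bigr)\subset B_\rho(x,s)\subset B\Bigl(x,\frac{C_Hs}{\rho(x)}\Bigr)\subset Q(x).
\end{equation}
In particular $d$ and $d_\rho$ are locally bi-Lipschitz equivalent. If $b\in X$, this holds near $b$ by (A).

\section{Uniformity}\label{sec-unif}

Let $d_X$ and $d_{X,\rho}$ be the distances to the boundary in $X$ and $X_\rho$. A curve $\gamma$ from $x$ to $y$ is \emph{$C_U$-uniform} if $\ell(\gamma)\le C_Ud(x,y)$ and $\min\{\ell(\gamma_{xz}),\ell(\gamma_{zy})\}\le C_Ud_X(z)$ for all $z\in\gamma$. A space is \emph{uniform} if it is locally compact and incomplete and, for some $C_U$, any two points are joined by such a curve. In this section $X$ is uniform and $b\in\partial X$, so $d_X(z)\le|z|$.

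\subsection{Basic properties of the sphericalized space}

\begin{lem}\label{curves}
Let $\gamma$ be a $C_U$-uniform curve from $x$ to $y$, where $|x|\le|y|$.
\begin{enumerate}
\item[\textup{(i)}] If $w$ precedes $z$ on $\gamma$, then $|w|\lesssim|z|$.
\item[\textup{(ii)}] A subcurve $\gamma'$ contained in $\{r\le|z|\le R\}$ satisfies $\int_{\gamma'}\rho\,ds\lesssim\la(r/2,2R)$.
\item[\textup{(iii)}] $\int_\gamma\rho\,ds\simeq d_\rho(x,y)$. This quantity is comparable to $\rho(x)d(x,y)$ if $|y|\le4|x|$, and to $\la(|x|,|y|)$ if $|y|\ge2|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\ell(\gamma_{xz})\le C_U|z|$, then $|w|\le(1+C_U)|z|$. Otherwise $\ell(\gamma_{zy})\le C_U|z|$, so $|y|\le(1+C_U)|z|$, while $|w|\le|y|+\ell(\gamma)\le(1+2C_U)|y|$.

(ii) Points of $\gamma$ with $|z|\le t$ lie within arc length $C_Ut$ of an endpoint. So the part of $\gamma$ in $\{2^k\le|z|<2^{k+1}\}$ contributes at most $Ch(2^k)$. Sum and use \eqref{dyadic}.

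(iii) By (i), $|x|\lesssim|z|\lesssim|y|$ on $\gamma$. The upper bounds follow from this, (ii) and \eqref{dyadic}. The lower bounds are in Lemma~\ref{metric}.
\end{proof}

Thus $d_\rho(x,y)\lesssim\min\{\la(0,|y|),\la(|x|,\infty)\}$ for $|x|\le|y|$, and $X_\rho$ is bounded. All sequences with $|x_n|\to0$ are equivalent $d_\rho$-Cauchy sequences, and so are all sequences with $|x_n|\to\infty$. For any other $d_\rho$-Cauchy sequence, $|x_n|$ has a limit in $(0,\infty)$ by Lemma~\ref{metric}(i), and on such sequences $d$ and $d_\rho$ are eventually comparable by (iii). Hence the completion of $X_\rho$ is $\overline X\cup\{\infty\}$, and the estimates for $d_\rho$ in (iii) extend to $\overline X\setminus\{b\}$.

The next lemma abstracts an argument used for the half-plane in~\cite{KRST}. It does not require (H).

\begin{lem}\label{cross}
If $X_\rho$ is $C$-uniform, then $\delta(t)\le C\sup_{S(t)}d_{X,\rho}$ for all $t>0$.
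\end{lem}

\begin{proof}
By Lemma~\ref{metric}(i), $|\cdot|$ is continuous on $X_\rho$. If $|x|<t<|y|$, a uniform curve in $X_\rho$ from $x$ to $y$ thus contains some $z\in S(t)$, and $\min\{\la(|x|,t),\la(t,|y|)\}\le Cd_{X,\rho}(z)$. Let $|x|\to0$ and $|y|\to\infty$.
\end{proof}

\subsection{Preserving uniformity}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
If $\xi\in\partial X\setminus\{b\}$ and $|z|=|\xi|$, then $d_\rho(z,\xi)\lesssim h(\xi)$ by Lemma~\ref{curves}(iii). So Lemma~\ref{cross} shows that \eqref{U} is necessary.

Assume \eqref{U}. We claim that
\begin{equation}\label{bdry}
d_{X,\rho}(z)\gtrsim\delta(z)\,d_X(z)/|z|\qquad\text{for }z\in X.
\end{equation}
The $d_\rho$-distances from $z$ to $b$ and to $\infty$ are at least $\delta(z)$. Let $\xi\in\partial X\setminus\{b\}$. If $|z|/2\le|\xi|\le2|z|$, then $d_\rho(z,\xi)\gtrsim h(z)d_X(z)/|z|$ and $h(z)\simeq h(\xi)\gtrsim\delta(\xi)\simeq\delta(z)$. Otherwise
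\[
\delta(z)\le\delta(\xi)+\la(|z|,|\xi|)\lesssim h(\xi)+\la(|z|,|\xi|)\lesssim\la(|z|,|\xi|)\le d_\rho(z,\xi).
\]
This proves \eqref{bdry}.

The space $X_\rho$ is locally compact and incomplete. Let $\gamma$ be as in Lemma~\ref{curves}. The $d_\rho$-length of a curve is at most the integral of $\rho$ along it, so $\gamma$ is quasiconvex in $X_\rho$. Let $z\in\gamma$. If $d_X(z)\le|z|/(2C_U)$, the shorter of $\gamma_{xz}$ and $\gamma_{zy}$ has length at most $C_Ud_X(z)\le|z|/2$. Its $d_\rho$-length is then $\lesssim h(z)d_X(z)/|z|\lesssim d_{X,\rho}(z)$. If $d_X(z)>|z|/(2C_U)$, Lemma~\ref{curves}(i) and (ii) give
\[
\int_{\gamma_{xz}}\rho\,ds\lesssim\la(0,|z|),\qquad\int_{\gamma_{zy}}\rho\,ds\lesssim\la(|z|,\infty).
\]
The smaller integral is $\lesssim\delta(z)\lesssim d_{X,\rho}(z)$ by \eqref{bdry}.
\end{proof}

\subsection{Densities that work for every space}\label{sec-sharp}

\begin{proof}[Proof of Theorem~\ref{univ}]
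Condition (ii) says that $h\simeq\delta$. If it holds, then $\delta$ is locally absolutely continuous with $|\delta'|=\rho\le C\delta/t$ almost everywhere. So $\delta$, and hence $\rho\simeq\delta/t$, satisfies (H). Now (i) follows from Theorem~\ref{main}(a).

Assume (i). First let $X$ be the upper half-plane with $b=0$, and let $z=te^{i\theta}\in X$. The points $z_n=te^{i\theta/n}$ form a $d_\rho$-Cauchy sequence with $d_\rho(z,z_n)\le\pi h(t)$. Suppose that it has a limit $z'\in X$. Then $z'=te^{i\theta'}$ by Lemma~\ref{metric}(i). The map $\tau e^{i\varphi}\mapsto\tau e^{i\max\{\varphi,\theta'/2\}}$ preserves $|\cdot|$ and does not increase lengths, so it does not increase $d_\rho$. This gives $d_\rho(te^{i\theta'/2},z')=0$, which is impossible. Hence $d_{X,\rho}\le\pi h(t)$ on $S(t)$, and Lemma~\ref{cross} yields $\delta\lesssim h$.

Next suppose that $M_n=h(r_n)/\delta(r_n)\to\infty$, where the $r_n$ are distinct and $M_n\ge1$. Put $l_n=r_nM_n^{-1/2}$ and
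\[
X=\bigl((0,\infty)\times\{0\}\bigr)\cup\bigcup_n\{r_n\}\times[-l_n,l_n].
\]
Let the distance between $(t,v)$ and $(t',v')$ be $|v-v'|$ if $t=t'$, and $\max\{|t-t'|,|v|+|v'|\}$ otherwise. This is a metric, being the maximum of $|t-t'|$ and the pseudometric of the star obtained by collapsing the ray. Since $l_n/r_n\to0$, the sets $\{a\le t\le a'\}$, $0<a<a'<\infty$, are compact. Thus $X$ is locally compact, its only boundary point is $b=(0,0)$, and $d_X(t,v)=|(t,v)|=t$.

Two points $(t,v)$ and $(t',v')$ with $t<t'$ are joined by an arc $\gamma$ of length $|v|+(t'-t)+|v'|$, at most twice their distance. For $z$ on the first two pieces, the length of $\gamma$ before $z$ is at most $|v|+|z|-t\le|z|$. For $z$ on the third, the length after $z$ is at most $|v'|\le|z|$. The case $t=t'$ is immediate, so $X$ is uniform.

For the same two points, $d_\rho=\rho(t)|v|+\la(t,t')+\rho(t')|v'|$. Hence every curve in $X_\rho$ between $(r_n,l_n)$ and $(r_n,-l_n)$ passes through $z_n=(r_n,0)$. Both endpoints are at distance $l_n\rho(r_n)=M_n^{1/2}\delta(r_n)$ from $z_n$, whereas $d_{X,\rho}(z_n)\le\delta(r_n)$. So $X_\rho$ is not uniform, contradicting (i). Therefore $h\lesssim\delta$.
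\end{proof}

\section{The doubling property of $\mu_\om$}\label{sec-doub}

From now on $\mu$ is a \emph{doubling} Borel measure, that is, $0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$ for all balls. Uniformity is no longer assumed.

\subsection{Preliminary results}

The functions $V$ and $m$ satisfy (H), and $\mu_\om(B(x,c|x|))\simeq m(x)$ for fixed $0<c\le1/2$. A \emph{shell} $\{2^k\le|x|<2^{k+1}\}$ has $\mu_\om$-measure $\lesssim m(2^k)$, and its $c2^k$-separated subsets have bounded cardinality. If $b\in X$, then $\mu(\{b\})=0$, since $B(b,1)$ contains infinitely many disjoint balls $Q(x)$, each of measure $\gtrsim\mu(\{b\})$.

Summing over shells gives
\begin{equation}\label{upper}
\mu_\om(\{x:|x|\in\overline I\})\lesssim\nu(I)\quad\text{if $I$ has ratio at least }1+\eta.
\end{equation}
Conversely, let $E$ meet $S(t)$ for every $t$ in an interval $I$. Choose one point $y\in E$ with $|y|\in I$ from each shell where this is possible. The balls $Q(y)$ have bounded overlap, so
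\begin{equation}\label{lower}
\nu(I)\lesssim\mu_\om\Bigl(\bigcup_{y\in E,\ |y|\in I}Q(y)\Bigr).
\end{equation}
If $E\subset B_\rho(x,s)$ and $h\lesssim s$ on $I$, this union lies in $B_\rho(x,Cs)$.

If $\nu$ is $\la$-doubling, then for intervals $J$,
\begin{equation}\label{comp}
\nu(J)\simeq\nu(I(t,s))\quad\text{whenever }J\subset I(t,Ks)\text{ and }\la(J)\ge\min\{s,L\}/K.
\end{equation}

The following lemma is our substitute for uniform curves.

\begin{lem}\label{chain}
Let $0<c\le1/4$, and let $x,y$ be joined in $\{r\le|z|\le R\}$, where $r>0$. Then this set contains points $x=z_0,\dots,z_n=y$ with $d(z_i,z_{i+1})\le c|z_i|$, only boundedly many of which lie in any one shell. Consequently
\begin{equation}\label{short}
d_\rho(x,y)\lesssim\sum_ih(z_i)\lesssim\la(r/2,2R).
\end{equation}
Moreover, for all $x,y\in X$,
\begin{equation}\label{inner}
d_\rho(x,y)\lesssim\la(0,\max\{|x|,|y|\}),
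\end{equation}
so $X_\rho$ has diameter $\lesssim L$.
\end{lem}

\begin{proof}
Sequences with $d(z_i,z_{i+1})\le c|z_i|$ exist on the curve by uniform continuity. Take one with $n$ minimal. Then $d(z_i,z_j)>c|z_i|$ for $j\ge i+2$. So the points of even index in the $k$th shell are $c2^k$-separated, and likewise those of odd index. Lemma~\ref{metric}(ii) and \eqref{dyadic} now give \eqref{short}.

For \eqref{inner} let $|x|\le|y|$. If $b\notin X$, apply \eqref{short} to a curve of length at most $3|y|$; it lies in $\{0<|z|\le4|y|\}$. If $b\in X$, follow inward curves to a small sphere $S(r)$ and note that $B(b,2r)$ has $d_\rho$-diameter $O(r)$ by (A).
\end{proof}

\begin{lem}\label{balls}
Let $x\ne b$ and $s\ge\eta h(x)$. Then $\mu_\om(B_\rho(x,s))\lesssim\nu(I(|x|,s))$. If $\nu$ is $\la$-doubling, the two sides are comparable.
\end{lem}

\begin{proof}
The upper bound follows from Lemma~\ref{metric}(i) and \eqref{upper}. For the lower bound first let $s\ge h(x)$. Put $J=I(|x|,s)\cap(0,|x|)$ if $\la(0,|x|)\ge s$, and $J=\{t:\la(0,t)<s\}$ otherwise. Then $J\subset I(|x|,s)$ and $\la(J)=\min\{s,L\}$. The ball $B_\rho(x,Cs)$ meets $S(t)$ for every $t\in J$, by inward curves in the first case and by \eqref{inner} in the second. By \eqref{big}, \eqref{lower} and \eqref{comp},
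\[
\mu_\om(B_\rho(x,C's))\gtrsim\nu(J)\simeq\nu(I(|x|,C's)),
\]
where $C'\ge1$ does not depend on $\eta$. This settles all radii at least $C'h(x)$. For $\eta h(x)\le s\le C'h(x)$, \eqref{small} gives $\mu_\om(B_\rho(x,s))\gtrsim m(x)\simeq\nu(I(|x|,c_0h(x)))\simeq\nu(I(|x|,s))$.
\end{proof}

\subsection{Preserving the doubling property}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Let $\nu$ be $\la$-doubling. It suffices to consider balls $B_\rho(x,s)$ with $x\ne b$. For $s\le c_0h(x)$ the doubling inequality follows from \eqref{small} and the doubling of $\mu$. For larger $s$ it follows from Lemma~\ref{balls}.

Conversely, let $\mu_\om$ be doubling. Since $X_\rho$ is bounded, \eqref{lower} gives $\nu(0,\infty)\lesssim\mu_\om(X)<\infty$. If $s\le c_0h(t)$, then $\nu(I(t,s))$ and $\nu(I(t,2s))$ are both comparable to $s\,m(t)/h(t)$ by \eqref{hdelta}. Let $s>c_0h(t)$ and take $t_1\in I(t,2s)$ with $t_1>t$. Let $x\in S(t)$ be the endpoint of an inward curve starting on $S(t_1)$. This curve and the inward curves from $x$ show that $B_\rho(x,Cs)$ meets every sphere with radius in $J=I(t,2s)\cap(0,t_1)$. By \eqref{big}, \eqref{lower} and Lemma~\ref{balls},
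\[
\nu(J)\lesssim\mu_\om(B_\rho(x,C's))\lesssim\mu_\om(B_\rho(x,s))\lesssim\nu(I(t,s)).
\]
The constants do not depend on $t_1$, so we may let $t_1$ increase to the right endpoint of $I(t,2s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}\textup{(a)}]
Conditions (A) and (B) give $h\simeq\delta$. By \eqref{upper}, \eqref{lower} and (A), condition (C) is equivalent to
\begin{equation}\label{tail}
\nu(t,\infty)\lesssim m(t)\quad\text{for }t\ge r_*,
\end{equation}
and $\nu(0,t)\lesssim m(t)$ always holds for $t\le r_*$. If $\nu$ is $\la$-doubling and $t\ge r_*$, then $\nu(t,\infty)\le\nu(I(t,2\delta(t)))\lesssim\nu(I(t,c_0h(t)))\simeq m(t)$.

Conversely, assume \eqref{tail}. As above, only $s>c_0h(t)\simeq\delta(t)$ needs attention. Move from $t$ towards $r_*$ by the $\la$-distance $s/2$, stopping at $r_*$ if it is reached, and call the resulting point $\tau$. Then $\delta(\tau)\simeq\min\{s,L\}$ and $\nu(I(t,s))\ge\nu(I(\tau,s/2))\gtrsim m(\tau)$. Since $|d\log\delta/d\log t|=h/\delta\simeq1$, two radii on the same side of $r_*$ with comparable values of $\delta$ are comparable. If $r_*\notin I(t,2s)$, the endpoint $\tau'$ of $I(t,2s)$ nearer to $r_*$ has $\delta(\tau')\simeq\delta(\tau)$, so $\nu(I(t,2s))\lesssim m(\tau')\simeq m(\tau)$. Otherwise $s\gtrsim L$, so $\tau\simeq r_*$ and $\nu(0,\infty)\lesssim m(r_*)\simeq m(\tau)$. Thus $\nu$ is $\la$-doubling, and Theorem~\ref{main}(b) applies.
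\end{proof}

\section{Poincar\'e inequalities}\label{sec-PI}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$ with endpoints $x,y$. The space $(X,d,\mu)$ supports a \emph{$p$-Poincar\'e inequality} if there are $C_P$ and $\kappa\ge1$ such that
\[
\inf_{a\in\mathbb R}\frac1{\mu(B)}\int_B|u-a|\,d\mu\le C_P\,r\Bigl(\frac1{\mu(\kappa B)}\int_{\kappa B}g^p\,d\mu\Bigr)^{1/p}
\]
for every ball $B$ of radius $r$, every $u\in L^1(\kappa B)$ and every upper gradient $g$ of $u$ in $\kappa B$. In this section $\mu$ and $\mu_\om$ are doubling, so $\nu$ is $\la$-doubling. We write $\|g\|_E=\|g\|_{L^p(E,\mu_\om)}$.

\subsection{Upper gradients and intervals}

Every point $x$ has a neighbourhood on which $d_\rho\simeq\rho(x)d$, with constants independent of $x$. Hence the two metrics have the same rectifiable curves. Their arc length measures satisfy $ds_\rho\simeq\rho\,ds$ on short parameter intervals, and therefore as measures. So if $g$ is an upper gradient for $d_\rho$, then $C\rho g$ is one for $d$; if $g$ is one for $d$, then $Cg/\rho$ is one for $d_\rho$. This is why no semicontinuity is needed.

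\begin{lem}\label{whit}
Condition \eqref{M} holds on intervals of bounded ratio. If it holds on Whitney intervals, then it holds on all intervals $I$ with $\la(I)\le K\inf_I\delta$, with a constant depending on $K$.
\end{lem}

\begin{proof}
If $I=(r,R)$ has bounded ratio, both sides of \eqref{M} are comparable to $h(r)\log(R/r)$. For the second claim, cut $I$ into $\lceil K\rceil$ intervals of equal $\la$-measure. They are Whitney intervals, their $\nu$-measures are comparable to $\nu(I)$ by \eqref{comp}, and $\cR$ is subadditive.
\end{proof}

\begin{lem}\label{test}
If $I=(r,R)$ and $0<2r\le R<\infty$, there is a Lipschitz function $f_I\colon[0,\infty)\to[0,1]$, equal to $0$ on $[0,r]$ and to $1$ on $[R,\infty)$, such that $f_I(|\cdot|)$ has an upper gradient $g_I$ in $X_\rho$ with $\|g_I\|_X\lesssim1/\cR(I)$.
\end{lem}

\begin{proof}
Cut $I$ into intervals $I_j$ of ratio between $2$ and $4$, and let $h_j,m_j$ be the values of $h,m$ at a point of $I_j$. Then $\cR(I)\simeq\|(h_jm_j^{-1/p})\|_{\ell^{p'}}$. By duality there are $a_j\ge0$ with $\sum a_j=1$ and $\|(a_jm_j^{1/p}/h_j)\|_{\ell^p}\lesssim1/\cR(I)$. Let $f_I$ increase linearly by $a_j$ on $I_j$, and put $g_I(x)=C\sum_ja_jh_j^{-1}\chi_{\overline{I_j}}(|x|)$. The norm bound follows from \eqref{upper}.
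\end{proof}

\begin{lem}\label{loop}
Let $(r,R)$ be split with $r\ge r_*$, and let $r<t<R$. Then there are $x_1,x_2\in S(t)$, in different components of $A(r,R)$, that are joined in $\{|z|\ge t\}$.
\end{lem}

\begin{proof}
Let $U,U'$ be the two strands. Join a point of $U\cap S(t)$ to a point of $U'\cap S(t)$ by a curve in $A(r,\infty)$. The sets of times at which this curve lies in $\{|z|\le t\}\cap U$ and in $\{|z|\le t\}\setminus U$ are nonempty, disjoint and compact. Restrict the curve to a shortest parameter interval with one endpoint in each set.
\end{proof}

\subsection{Necessity of the Muckenhoupt condition}

\begin{proof}[Proof of necessity in Theorem~\ref{main}\textup{(c)}]
Let $(X,d_\rho,\mu_\om)$ support a $p$-Poincar\'e inequality with dilation $\kappa'$. Suppose that $d_\rho(x_1,x_2)\le Ks$ and $h(x_1)\le Ks$, where $K\ge1$. Suppose also that a bounded Borel function $u$ equals $1$ on $B_\rho(x_1,s)$, equals $0$ on $B_\rho(x_2,s)$, and has the upper gradient $g_J$ of Lemma~\ref{test} in $B'=B_\rho(x_1,\kappa'(K+1)s)$. Both small balls occupy a fixed portion of $B_\rho(x_1,(K+1)s)$. The Poincar\'e inequality on this ball, with Lemmas~\ref{balls} and~\ref{test}, gives
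\begin{equation}\label{principle}
\cR(J)\lesssim s\,\nu(I(|x_1|,s))^{-1/p}.
\end{equation}

\emph{Whitney intervals.} Let $I=(r,R)$ be one. By Lemma~\ref{whit} we may assume $R\ge2r$. Put $s=\la(I)/2$ and choose $t_2<r<R<t_1$ with $\la(t_2,r)=\la(R,t_1)=s$. Let $x_1\in S(t_1)$ and $x_2\in S(t_2)$ be the endpoints of an inward curve. Then $d_\rho(x_1,x_2)\lesssim s$ and $h(t_1)\lesssim\la(t_2,t_1)=4s$. Now \eqref{principle} for $u=f_I(|\cdot|)$ and \eqref{comp} give \eqref{M}.

\emph{Split intervals.} Let $I=(r,R)$ be split. Then $\delta$ is monotone on $I$. Put $D=\sup_I\delta$ and $s=\eps D$, where $\eps\in(0,1/4)$ is a constant to be chosen. If $\inf_I\delta\ge s/C_\delta$, Lemma~\ref{whit} gives \eqref{M}. Otherwise $J=\{t\in I:\delta(t)<s\}$ has ratio at least $2$.

Let $t_1\in I$ satisfy $\delta(t_1)=2s$. There are $x_1,x_2\in S(t_1)$ in different components of $A(r,R)$ with $d_\rho(x_1,x_2)\le Ks$ and $h(x_1)\le Ks$, where $K$ does not depend on $\eps$. For $R\le r_*$ this follows from \eqref{inner}. For $r\ge r_*$ it follows from Lemma~\ref{loop} and \eqref{short}, since $\la(t_1/2,\infty)\lesssim s$.

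Fix $\eps$ with $(2+\kappa'(K+1))\eps<1$. Then $B'\subset\{|z|<R\}$ if $R\le r_*$, and $B'\subset\{|z|>r\}$ if $r\ge r_*$. Put $f=f_J$ in the first case and $f=1-f_J$ in the second. Let $U$ be the component of $A(r,R)$ containing $x_1$, and let $u=f(|\cdot|)\chi_U$. A curve in $B'$ can leave $U$ only through the boundary sphere on which $f$ vanishes, so $g_J$ is an upper gradient of $u$ in $B'$. The balls $B_\rho(x_i,s)$ are connected and $|z|\in I\setminus J$ on them. Hence $u=1$ on the first and $u=0$ on the second. By \eqref{principle} and \eqref{comp}, $\cR(J)\lesssim D\nu(I)^{-1/p}$. The same bound holds for $\cR(I\setminus J)$ by Lemma~\ref{whit} and \eqref{comp}. Since $D\simeq\la(I)$, this proves \eqref{M}.
\end{proof}

\subsection{Preserving the $p$-Poincar\'e inequality}

Assume that $X$ supports a $p$-Poincar\'e inequality with dilation $\kappa$, and that \eqref{M} holds on the intervals in Theorem~\ref{main}(c). If $\rho$ and $\om$ satisfy (A), we assume nothing about split intervals in $(0,r_*)$. Below, $u$ is integrable and $g$ is a $d_\rho$-upper gradient of $u$ on the set over which the norm of $g$ is taken.

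Put $c=1/(8\kappa)$ and $W(z)=B(z,c|z|)$ for $z\ne b$, and let $\ub(z)$ be the $\mu$-average of $u$ over $W(z)$. If $d(z,z')\le c|z|$, the Poincar\'e inequality of $X$ on $B(z,3c|z|)$, applied with $C\rho g$, gives
\begin{equation}\label{step}
|\ub(z)-\ub(z')|+\frac1{m(z)}\int_{W(z)}|u-\ub(z)|\,d\mu_\om\lesssim h(z)m(z)^{-1/p}\|g\|_{Q(z)}.
\end{equation}
Suppose that $x,y$ are joined in $\{r\le|z|\le R\}$, $r>0$, and sum \eqref{step} along the chain from Lemma~\ref{chain}. The balls $Q(z_i)$ have bounded overlap, so H\"older's inequality and \eqref{dyadic} give
\begin{equation}\label{along}
|\ub(x)-\ub(y)|\lesssim\cR(r/2,2R)\,\|g\|_{B_\rho(x,C\la(r/2,2R))}.
\end{equation}

\begin{lem}\label{two}
Let $K\ge1$ and $s>0$. If $\delta(x),\delta(y)\ge s$, $h(x)\le Ks$ and $d_\rho(x,y)\le Ks$, then
\[
|\ub(x)-\ub(y)|\lesssim s\,\nu(I(|x|,s))^{-1/p}\,\|g\|_{B_\rho(x,Cs)},
\]
where the constants also depend on $K$.
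\end{lem}

\begin{proof}
Put $N=\nu(I(|x|,s))$. Call an interval $J$ \emph{good} if $J\subset I(|x|,Cs)$ and $\cR(J)\lesssim sN^{-1/p}$. By \eqref{comp}, an interval $J\subset I(|x|,Cs)$ with $\la(J)\gtrsim s$ is good if it satisfies \eqref{M}. Thus, by Lemma~\ref{whit},
\[
J_0=\{t\in I(|x|,20Ks):\delta(t)>s/4\}
\]
is good. It contains $I(|x|,s/2)$, so its ratio is bounded away from $1$. The union of two overlapping good intervals is good. By \eqref{dyadic}, \eqref{big} and \eqref{along}, it suffices to join $x$ to $y$ in $\{|z|\in\widehat J\}$ for a good interval $J\supset J_0$. Let $\gamma$ be a curve from $x$ to $y$ with $\int_\gamma\rho\,ds<2Ks$.

\emph{Case 1: $\delta(x)\ge4Ks$.} Then $|z|\in J_0$ on $\gamma$, and we are done.

\emph{Case 2: $\la(0,|x|)\le10Ks$.} Define $R'<R$ by $\la(0,R')=s/2$ and $\la(0,R)=s$. Then $R\le\min\{r_*,|x|,|y|\}$. Follow inward curves from $x$ and $y$ to points $x',y'\in S(R')$. On these curves $|z|\in J_0$.

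Suppose first that $\rho$ and $\om$ satisfy (A), so that they are comparable to constants on $(0,5\kappa r_*]$. The Poincar\'e inequality of $X$ on $B(x',4R')$, together with \eqref{inner}, gives
\[
|\ub(x')-\ub(y')|\lesssim h(R')m(R')^{-1/p}\|g\|_{B_\rho(x,Cs)}.
\]
Here $h(R')\simeq s$, and $m(R')\simeq N$ by \eqref{comp}. Applying \eqref{along} to the two inward curves finishes this subcase.

Otherwise $b\notin X$. Then $x'$ and $y'$ are joined in $A(0,R)$: go inward to a very small sphere and connect by a short curve. Hence
\[
r=\sup\{r'\in(0,R'):x'\text{ and }y'\text{ are joined in }A(r',R)\}
\]
is well defined and positive. If $r=R'$, then $x$ and $y$ are joined in $\{|z|\in J_0\}$. If $r<R'$, then $x'$ and $y'$ lie in different components of $A(r,R)$, because a curve joining them there would be compact and would contradict the choice of $r$. Both components are strands. Indeed, they reach down to $r$ by inward curves, and up to $R$ by the final parts of the curves from $x$ and $y$. So $(r,R)$ is split, and it is good since $s/2\le\la(r,R)\le s$. As $x'$ and $y'$ are joined in $A(r/2,R)$, we can take $J=(r,R)\cup J_0$.

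\emph{Case 3: neither of the above.} Then $\la(|x|,\infty)<4Ks$ and $\la(0,|x|)>10Ks$. Define $r<|x|$ by $\la(r,|x|)=3Ks$. Then $\la(r,\infty)<7Ks<\la(0,r)$, so $r>r_*$, and $\gamma\subset A(r,\infty)$. Define $R_0>\max\{|x|,|y|\}$ by $\la(R_0,\infty)=s/2$, and put
\[
R=\inf\{R'>R_0:x\text{ and }y\text{ are joined in }A(r,R')\}<\infty.
\]
If $R=R_0$, then $x$ and $y$ are joined in $\{|z|\in J_0\}$. Otherwise they lie in different components of $A(r,R)$. These reach down to $r$ by inward curves, and up to $R$ because $\gamma$ must leave them through $S(R)$. So $(r,R)$ is split, and it is good since $3Ks\le\la(r,R)\le7Ks$. As $x$ and $y$ are joined in $A(r,2R)$, we can again take $J=(r,R)\cup J_0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}\textup{(c)}]
Let $B=B_\rho(x_0,t)$. We may assume that $x_0\ne b$ and, as $X_\rho$ has diameter $\lesssim L$, that $t\lesssim L$. If $t\le c_1h(x_0)$ for a small constant $c_1$, the inequality follows from \eqref{small} and the Poincar\'e inequality of $X$, since $\rho$ and $\om$ are comparable to constants on $Q(x_0)$.

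Let $t>c_1h(x_0)$. Then $h\lesssim t$ on $B$, and $\mu_\om(B)\simeq\nu(I(|x_0|,t))$ by Lemma~\ref{balls}. Put $G=\|g\|_{B_\rho(x_0,\kappa_*t)}$, where the constant $\kappa_*$ is so large that this ball contains all the balls used below. We must find $a\in\mathbb R$ such that
\begin{equation}\label{goal}
\int_B|u-a|\,d\mu_\om\lesssim t\,\mu_\om(B)^{1-1/p}G.
\end{equation}

Cover $B\setminus\{b\}$ by balls $W(z_i)$ with $z_i\in B$ and boundedly many $z_i$ in each shell. The balls $Q(z_i)$ have bounded overlap and lie in $B_\rho(x_0,Ct)$, so $\sum_im(z_i)\lesssim\mu_\om(B)$. By \eqref{step} and H\"older's inequality,
\begin{equation}\label{part1}
\int_B|u-\ub|\,d\mu_\om\lesssim t\sum_im(z_i)^{1-1/p}\|g\|_{Q(z_i)}\lesssim t\,\mu_\om(B)^{1-1/p}G.
\end{equation}

For $k\ge0$ put $s_k=2^{-k}\min\{t,L/2\}$ and
\[
J_k^-=\{\tau:\la(0,\tau)<s_k\},\quad J_k^+=\{\tau:\la(\tau,\infty)<s_k\},\quad E_k^\pm=\{x\in B:|x|\in J_k^\pm\}.
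\]
For $x\in B\setminus\{b\}$ define points $x^k$ as follows. If $\delta(x)\ge s_k$, let $x^k=x$; this happens for all large $k$. Otherwise $x\in E_k^\pm$ for one choice of sign. Choose $x^k$ such that $|x^k|$ is the endpoint of $J_k^\pm$ in $(0,\infty)$ and $d_\rho(x,x^k)\lesssim s_k$. This is possible by an inward curve for the sign $+$, and by \eqref{inner} for the sign $-$. In this case $\delta(x^k)=s_k$, and so $h(x^k)\lesssim s_k$.

Let $a=\ub(x_0^0)$. Apply Lemma~\ref{two} to $x_0^0$ and $x^0$ with $s=s_0\simeq t$. Whenever $x\in E_k^\pm$, apply it also to $x^k$ and $x^{k+1}$ with $s=s_{k+1}$. In view of \eqref{comp}, this gives
\[
|\ub(x)-a|\lesssim G\Bigl(t\,\mu_\om(B)^{-1/p}+\sum_{k,\pm}s_k\,\nu(J_k^\pm)^{-1/p}\chi_{E_k^\pm}(x)\Bigr).
\]
By \eqref{upper}, $\mu_\om(E_k^\pm)\lesssim\nu(J_k^\pm)$, whence $\nu(J_k^\pm)^{-1/p}\mu_\om(E_k^\pm)\lesssim\mu_\om(B)^{1-1/p}$. Integrating over $B$, using $\sum_ks_k\le2t$ and adding \eqref{part1}, we obtain \eqref{goal}.
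\end{proof}

\subsection{The energy-preserving case}

If $\om=\rho^p$, then $hm^{-1/p}$ equals $F(t)=tV(t)^{-1/p}$, which does not depend on $\rho$.

\begin{lem}\label{incr}
Let $X$ support a $p$-Poincar\'e inequality. If an interval $I$ has two different strands, then $F(\tau)\lesssim F(t)$ for all $\tau<t$ in $\overline I$.
\end{lem}

\begin{proof}
Let $I=(r,R)$ have strands $U\ne U'$. Since $F$ satisfies (H), we may assume that $4\tau\le t\le R/(4\kappa)$. Take $x_1\in U\cap S(t)$ and $x_2\in U'\cap S(t)$. The ball $B(x_1,3\kappa t)$ lies in $\{|z|<R\}$. On it, $u(z)=\min\{1,(|z|/\tau-1)_+\}\chi_U(z)$ has the $d$-upper gradient $\tau^{-1}\chi_{\{|z|\le2\tau\}}$. Also $u=1$ on $Q(x_1)$ and $u=0$ on $Q(x_2)$. The Poincar\'e inequality on $B(x_1,3t)$ gives $1\lesssim(t/\tau)(V(\tau)/V(t))^{1/p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}\textup{(b)}]
Since $h\simeq\delta$, a Whitney interval $I=(r,R)$ satisfies $\la(I)\gtrsim\inf_I\delta\cdot\log(R/r)\ge\la(I)\log(R/r)$. So Whitney intervals have bounded ratio.

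Next, (L) holds if and only if the split intervals in $(r_*,\infty)$ have bounded ratio. One direction is Lemma~\ref{loop} with $t=\sqrt{rR}$. For the other, let $t\ge2r_*$ and $C>1$. If two points of $S(t)$ are joined in $\{|z|\ge t\}$ but not in $A(t/2,Ct)$, then $(t/2,Ct)$ is split, as in Case~3 above. Thus (L) is sufficient, by Lemma~\ref{whit} and Theorem~\ref{main}(c).

Let $\sigma=p>1$ and suppose that the Poincar\'e inequality is preserved. Let $I=(r,R)$ be split, with $r\ge r_*$ and $R\ge2r$. Then $\la(I)\lesssim h(r)$ and $\nu(I)\gtrsim m(r)$. Lemma~\ref{incr} and \eqref{M} give
\[
F(r)\bigl(\log(R/r)\bigr)^{1/p'}\lesssim\cR(I)\lesssim F(r).
\]
Since $p'<\infty$, the ratio $R/r$ is bounded.
\end{proof}

The same argument applies to the Bonk--Kleiner sphericalization $\widehat X=X\cup\{\infty\}$, where $b\in X$. Its metric satisfies $\hat d(x,y)\simeq d(x,y)/((1+|x|)(1+|y|))$ and $\hat d(x,\infty)\simeq1/(1+|x|)$; see~\cite{BK,BBL}. Complete doubling spaces with a Poincar\'e inequality are quasiconvex~\cite[Theorem~8.3.2]{HKST}, so the next result covers the spaces in~\cite[Theorem~1.2]{BBL}.

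\begin{prop}\label{BKprop}
Let $p>1$ and $d\hat\mu=(1+|x|)^{-2p}d\mu$. Suppose that both $(X,d,\mu)$ and $(\widehat X,\hat d,\hat\mu)$ are doubling and support a $p$-Poincar\'e inequality. Then there is $C$ such that, for $t\ge C$, any two points of $S(t)$ are joined in $A(t/C,Ct)$.
\end{prop}

\begin{proof}
Take $\rho(t)=(1+t)^{-2}$ and $\om=\rho^p$, so that $\hat d\simeq d_\rho$ locally on $X$. Suppose that $t\ge C$ and that $x,y\in S(t)$ lie in different components $U,U'$ of $A(t/C,Ct)$. Let $\widehat B$ be a ball centred at $\infty$, of radius comparable to $1/t$, that contains $Q(x)$ and $Q(y)$. By doubling, these three sets have $\hat\mu$-measure comparable to $m(t)$. If $C$ is large, the dilate of $\widehat B$ in the Poincar\'e inequality lies in $\{|z|>t/C\}\cup\{\infty\}$.

If $U$ did not reach up to $Ct$, then $\chi_U$ would have zero upper gradient in this dilate, contradicting the Poincar\'e inequality. So $U$, and likewise $U'$, is a strand. Let $J=(2t,Ct)$ and apply the Poincar\'e inequality on $\widehat B$ to $(1-f_J(|\cdot|))\chi_U$, which vanishes near $\infty$. By Lemma~\ref{test}, $\cR(J)\lesssim t^{-1}m(t)^{-1/p}\simeq F(t)$. By Lemma~\ref{incr}, $\cR(J)\gtrsim F(t)(\log(C/2))^{1/p'}$. The implicit constants do not depend on $C$, so this is impossible for large $C$.
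\end{proof}

\subsection{Examples}

In the first two examples $X=\mathbb R^n\setminus\{0\}$, $n\ge2$, with Lebesgue measure, $b=0$ and $\om=\rho^n$. Then \eqref{U} is vacuous, so $X_\rho$ is uniform. There are no split intervals, and $d\nu/d\la\simeq h^{n-1}$.

\begin{example}\label{cusp}
Let $\rho(t)=(t+2)^{-1}\log^{-2}(t+2)$. Both (B) and (C) fail. We have $d\nu/d\la\simeq\delta^{n-1}$ for $t\le r_*$ and $d\nu/d\la\simeq\delta^{2(n-1)}$ for $t\ge r_*$. So $\nu$ is $\la$-doubling, and its density is comparable to a constant on each Whitney interval. Hence $(X,d_\rho,\mu_\om)$ is uniform and doubling and supports a $1$-Poincar\'e inequality.
\end{example}

\begin{example}
The condition on Whitney intervals cannot be omitted. For $0<s\le1$ let
\[
\psi(s)=\tfrac13\bigl(s^2+\operatorname{dist}(s,\{2^{-j}:j\ge0\})\bigr),\qquad t(s)=\exp\int_s^1\frac{dv}{\psi(v)} .
\]
Put $\rho(t(s))=\psi(s)/t(s)$, and $\rho=1/3$ on $(0,1]$. Since $d\log h/d\log t=-\psi'(s)\in[-1,1]$ for $t>1$, the density $\rho$ is nonincreasing and satisfies (A). Also $\la(t(s),\infty)=s$, so in the variable $s$ the measure $\nu$ has density comparable to $\psi^{n-1}$. On an interval of length $l$ centred at $s$, the average of $\psi^{n-1}$ is comparable to $(\psi(s)+l)^{n-1}$, so $\nu$ is $\la$-doubling. Near $2^{-j}$ the density is comparable to $(4^{-j}+|s-2^{-j}|)^{n-1}$. These weights satisfy the $A_p$ condition uniformly in $j$ exactly when $p>n$. Thus the new space is uniform and doubling, but supports a $p$-Poincar\'e inequality if and only if $p>n$.
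\end{example}

\begin{example}
The condition on split intervals cannot be omitted either. Let $1\le r_j<R_j<r_{j+1}$ with $R_j/r_j\to\infty$. Form a metric graph $X$ from $(0,\infty)$ by adding a second edge of length $R_j-r_j$ between $r_j$ and $R_j$, for each $j$. With length measure, $X$ is geodesic and Ahlfors $1$-regular, and so supports a $1$-Poincar\'e inequality. Take $b=0$, $\rho(t)=(1+t)^{-2}$ and $\om(t)=(1+t)^{-q}$ with $q>1$. Then (A)--(C) hold and (L) fails. The split intervals are the subintervals of the $(r_j,R_j)$. On them $hm^{-1/p}\simeq t^{-1+(q-1)/p}$, and for $R\ge2r$ condition \eqref{M} reads $\cR(r,R)\lesssim r^{-1+(q-1)/p}$. Hence the $p$-Poincar\'e inequality is preserved if and only if $q<p+1$ or $(p,q)=(1,2)$. In particular, the converse in Corollary~\ref{cor}(b) can fail when $\sigma\ne p$ and when $\sigma=p=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} Z. M. Balogh and S. M. Buckley, Sphericalization and flattening, \emph{Conform. Geom. Dyn.} \textbf{9} (2005), 76--101.

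\bibitem{BBL} A. Bj\"orn, J. Bj\"orn and X. Li, Doubling measures and Poincar\'e inequalities for sphericalizations of metric spaces, with applications to $p$-harmonic functions in unbounded domains, to appear in \emph{Ann. Fenn. Math.}, arXiv:2508.09795.

\bibitem{BBS} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, Locally $p$-admissible measures on $\mathbb R$, arXiv:1807.02174.

\bibitem{BBK} J. Bj\"orn, S. Buckley and S. Keith, Admissible measures in one dimension, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 703--705.

\bibitem{BK} M. Bonk and B. Kleiner, Rigidity for quasi-M\"obius group actions, \emph{J. Differential Geom.} \textbf{61} (2002), 81--106.

\bibitem{GSC} A. Grigor'yan and L. Saloff-Coste, Stability results for Harnack inequalities, \emph{Ann. Inst. Fourier} \textbf{55} (2005), 825--890.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, 2015.

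\bibitem{K} R. Korte, Geometric implications of the Poincar\'e inequality, \emph{Results Math.} \textbf{50} (2007), 93--107.

\bibitem{KRST} R. Korte, S. Rogovin, N. Shanmugalingam and T. Takala, Sharp conditions for preserving uniformity, doubling measure and Poincar\'e inequality under sphericalization, arXiv:2501.01348.

\bibitem{KRST2} R. Korte, S. Rogovin, N. Shanmugalingam and T. Takala, Solving Dirichlet problem on unbounded uniform domains by using sphericalization techniques, arXiv:2602.15701.

\bibitem{LS} X. Li and N. Shanmugalingam, Preservation of bounded geometry under sphericalization and flattening, \emph{Indiana Univ. Math. J.} \textbf{64} (2015), 1303--1341.

\end{thebibliography}

\end{document}
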